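\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\usepackage[margin=3.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\orb}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\HomeoZ}{\mathrm{Homeo}^{\Z}(\R)}

\title[Rigidity of $\R$-covered Anosov flows]{A short proof of rigidity for hyperbolic-like actions and $\R$-covered Anosov flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barthelm\'e and Mann proved that a minimal hyperbolic-like action of a nonabelian group on the line can be recovered from the list of elements that have a fixed point. They deduced that the free homotopy classes of periodic orbits classify $\R$-covered Anosov flows on a closed $3$-manifold. We give a short proof of both theorems. The conjugacy between two actions is written down as a supremum, and a pigeonhole argument shows that this supremum is finite. The proof of the first theorem makes no use of hyperbolicity, and in both theorems an inclusion between the two sets of data suffices.
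\end{abstract}

\maketitle

\section{Introduction}

\subsection{Actions on the line}
By H\"older's theorem, a nonabelian group of homeomorphisms of the line always contains a nontrivial element with a fixed point (see \cite{Navas}). Barthelm\'e and Mann \cite{BM} found a class of actions for which it is enough to know which elements these are in order to recover the action.

Let $\HomeoZ$ be the group of homeomorphisms of $\R$ that commute with $\tau\colon x\mapsto x+1$. All of its elements are increasing. An action $G\to\HomeoZ$ is \emph{minimal} if every orbit in $\R$ is dense. It is \emph{hyperbolic-like} if the fixed set of each $g\neq 1$ is either empty or consists of one $\tau$-orbit of attracting points and one $\tau$-orbit of repelling points. Theorem 1.1 of \cite{BM} says that two minimal hyperbolic-like actions of a nonabelian group are conjugate if the same elements have fixed points in both. We prove it in the following form.

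\begin{theorem}[Rigidity of actions]\label{thm:action}
Let $\rho_1,\rho_2\colon G\to\HomeoZ$ be minimal actions, and assume that some non-identity element of $\rho_1(G)$ has a fixed point. If $\rho_2(g)$ has a fixed point whenever $\rho_1(g)$ has one, then $\rho_1$ and $\rho_2$ are conjugate by a homeomorphism of $\R$.
\end{theorem}

This contains the theorem of Barthelm\'e and Mann: a hyperbolic-like action is faithful, so for nonabelian $G$ the required element is supplied by H\"older's theorem. The assumption that this element exists cannot be removed, as the actions of $\Z^2$ by dense groups of translations show.

\subsection{Classification of Anosov flows}
An Anosov flow $\varphi$ on a closed $3$-manifold $M$ is \emph{$\R$-covered} if its weak stable foliation, lifted to the universal cover $\widetilde M$, has leaf space $\R$. An \emph{orbit equivalence} between two flows is a homeomorphism of $M$ that matches their unoriented orbits. The flows are \emph{isotopically equivalent} if some orbit equivalence is isotopic to the identity. We write $\cP(\varphi)$ for the set of conjugacy classes in $\pi_1(M)$ obtained by running around a periodic orbit of $\varphi$ one or more times, in either direction.

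\begin{theorem}[Barthelm\'e--Mann {\cite[Theorem 1.2]{BM}}]\label{thm:flow}
For any two $\R$-covered Anosov flows $\varphi,\psi$ on a closed $3$-manifold $M$, the following hold.
\begin{enumerate}
\item The flows are isotopically equivalent exactly when $\cP(\varphi)=\cP(\psi)$.
\item A homeomorphism $f$ of $M$ is isotopic to an orbit equivalence from $\varphi$ to $\psi$ exactly when $f_*\cP(\varphi)=\cP(\psi)$.
\end{enumerate}
\end{theorem}

Our proof produces the equivalences from the inclusions $\cP(\varphi)\subset\cP(\psi)$ and $f_*\cP(\varphi)\subset\cP(\psi)$ alone. If one prefers to record only oriented orbits, or only orbits traversed once, then an inclusion between those sets implies the one used here. The direction of the flows is discussed in Remark \ref{rem:direction}.

\subsection{Earlier work and the idea of the proof}
The proof in \cite{BM} reconstructs the order of the attracting fixed points on the line. It first reads off the configuration of the fixed points of two elements $a,b$ from the words $a^nb^m$. It then proves density results for pairs of fixed points, treats triples of elements case by case, and extends the resulting order-preserving map from a dense set. Barthelm\'e, Frankel and Mann \cite{BFM} later classified transitive pseudo-Anosov flows, relying on \cite{BM} for the $\R$-covered case. An inclusion of periodic data appears as a hypothesis in a result of Fenley and Potrie, on pseudo-Anosov flows on hyperbolic manifolds without freely homotopic periodic orbits; see the introduction of \cite{BFM}.

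We never compare the positions of fixed points. Once the two lines are suitably oriented, the conjugacy in Theorem \ref{thm:action} is
\[
h(x)=\sup\{\rho_2(g)(0) : g\in G,\ \rho_1(g)(0)\le x\}.
\]
This map is visibly monotone and equivariant, so the issue is whether it is finite. We show that every element with bounded $\rho_1$-displacement acquires a fixed point after multiplication by one of finitely many elements. The product then has a fixed point under $\rho_2$, and so moves $0$ by at most $1$.

Building a semiconjugacy as a supremum over the group is an idea of Ghys, from his work on the bounded Euler class \cite{Ghys87, Ghys01}. Contracting an interval into an arbitrary open set is a standard device for minimal actions \cite{Margulis, Ghys01}. Correcting every group element by one from a fixed finite set is in the spirit of the theorem of Abels, Margulis and Soifer on proximal linear maps \cite{AMS}. What we add is Lemma \ref{lem:closing}, and the observation that it lets one apply Ghys's construction knowing only which elements have fixed points.

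The passage from actions to flows follows the plan of \cite{BM}, including the use of a normal subgroup of finite index when the foliations are not transversely orientable. It rests on the same classical results of Barbot and Fenley, which we state below. No result of \cite{BM} or \cite{BFM} is used.

\subsection{Outline}
Section \ref{sec:proofs} opens with the background on flows and the case of suspensions, and Section \ref{sec:skew} sets up coordinates for skew flows. Section \ref{sec:line} contains the whole proof of Theorem \ref{thm:action} and can be read on its own. Theorem \ref{thm:flow} is completed in Section \ref{sec:end}.

\section{Proofs of Theorems \ref{thm:action} and \ref{thm:flow}}\label{sec:proofs}

An orbit equivalence takes periodic orbits to periodic orbits, so the conditions in Theorem \ref{thm:flow} are necessary. For sufficiency in (2), isotope $f$ to a diffeomorphism and replace $\varphi$ by $f\varphi f^{-1}$. It therefore remains to prove that
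\[
\cP(\varphi)\subset\cP(\psi)\quad\Longrightarrow\quad \varphi \text{ and } \psi \text{ are isotopically equivalent.}
\]

Put $\Gamma=\pi_1(M)$. The \emph{orbit space} $\orb_\varphi$ is the space of orbits of the lift of $\varphi$ to $\widetilde M\cong\R^3$. It is a plane, on which $\Gamma$ acts preserving a stable and an unstable foliation by lines. We use the following standard facts; a general reference for orbit spaces is \cite{BMbook}.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F:fixed} (\cite{Barbot, Fenley}.) Periodic orbits exist and have infinite order in $\Gamma$. An element $g\ne1$ fixes a point of $\orb_\varphi$ if and only if its conjugacy class lies in $\cP(\varphi)$. If $g\neq1$ preserves a leaf, then it fixes exactly one point of that leaf. It contracts one of the two leaves through this point and expands the other.

\item\label{F:minimal} (\cite[Th\'eor\`eme 2.5]{Barbot}, \cite{Plante72}.) An $\R$-covered Anosov flow is transitive, and hence all its weak stable leaves are dense. Thus $\Gamma$ acts minimally on the stable leaf space. So does every subgroup of finite index, since the lift of the flow to a finite cover is again $\R$-covered.

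\item\label{F:skew} (\cite{Barbot, Fenley}.) An $\R$-covered Anosov flow is either orbit equivalent to the suspension of a hyperbolic automorphism of the torus, or \emph{skew}. The latter means that $\orb_\varphi$ can be identified with the strip
\[
S=\{(x,y)\in\R^2 : x<y<x+1\}
\]
so that the stable leaves are the level sets of $x$ and the unstable leaves are the level sets of $y$. If $\Gamma$ is solvable, the first alternative holds \cite{Plante81}.

\item\label{F:realize} (\cite[Th\'eor\`eme 3.4]{Barbot}.) Call a homeomorphism $\orb_\varphi\to\orb_\psi$ an \emph{isomorphism} if it is $\Gamma$-equivariant and carries the pair of foliations to the pair of foliations, possibly exchanging them. Every isomorphism is induced by a $\Gamma$-equivariant homeomorphism of $\widetilde M$ that takes orbits to orbits.
\end{enumerate}

The homeomorphism in \ref{F:realize} descends to an orbit equivalence on $M$, which is homotopic to the identity because $M$ is aspherical. Homotopic homeomorphisms of a closed aspherical $3$-manifold are isotopic (by geometrization and \cite{Waldhausen, Hatcher, Scott, BO, GMT}). So our task is to find an isomorphism $\orb_\varphi\to\orb_\psi$.

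Suppose first that one of the flows is orbit equivalent to a suspension. Then $\Gamma$ is solvable, so both are. Since a hyperbolic monodromy does not have $1$ as an eigenvalue, the fiber subgroup of either suspension is the kernel $N\cong\Z^2$ of $\Gamma\to H_1(M;\R)$. Fix $t\in\Gamma$ generating $\Gamma/N\cong\Z$. Either orbit space is the universal cover $N\otimes\R$ of the fiber. On it, $N$ acts by translations and $t$ acts by an affine map, whose linear part must be the hyperbolic automorphism $n\mapsto tnt^{-1}$. The two foliations are parallel to the eigenlines of this automorphism. Once we move the origin to the fixed point of $t$, this description no longer depends on the flow. Hence the orbit spaces are isomorphic.

From now on, both flows are skew.

\subsection{Skew flows}\label{sec:skew}
A homeomorphism of $S$ that preserves each foliation has the form $(x,y)\mapsto(f(x),f_u(y))$, where $f$ and $f_u$ are homeomorphisms of $\R$ and $f_u$ maps each interval $(x,x+1)$ onto $(f(x),f(x)+1)$. Comparing endpoints, we find that $f\tau f^{-1}=\tau^{\pm1}$ and that the homeomorphism is
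\[
\widehat f(x,y)=
\begin{cases}
(f(x),\,f(y)) & \text{if $f$ is increasing,}\\
(f(x),\,f(y)+1) & \text{if $f$ is decreasing.}
\end{cases}
\]
Conversely, this formula defines such a homeomorphism of $S$ whenever $f\tau f^{-1}=\tau^{\pm1}$. The \emph{half-step} map $\eta(x,y)=(y,x+1)$ is a homeomorphism of $S$ that exchanges the two foliations. Direct substitution gives
\begin{equation}\label{eq:eta}
\eta\,\widehat f\,\eta^{-1}=
\begin{cases}
\widehat f & \text{if $f$ is increasing,}\\
\widehat{\tau f} & \text{if $f$ is decreasing.}
\end{cases}
\end{equation}

Let $\rho_\varphi$ be the action of $\Gamma$ on the stable leaf space of $\varphi$, in the coordinate $x$. Then $g\in\Gamma$ acts on $\orb_\varphi=S$ as $\widehat{\rho_\varphi(g)}$.

\begin{lemma}\label{lem:central}
Let $G\subset\Gamma$ be a subgroup of finite index with $\rho_\varphi(G)\subset\HomeoZ$. Then some non-identity element of $\rho_\varphi(G)$ has a fixed point, and the centralizer of $\rho_\varphi(G)$ in $\mathrm{Homeo}(\R)$ is $\langle\tau\rangle$.
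\end{lemma}

\begin{proof}
A power of a periodic orbit gives a nontrivial $b\in G$ that fixes a point $(x,y)\in S$. By \ref{F:fixed}, this is the only fixed point of $b$ on its stable leaf. So $x$ and $y$ are the only fixed points of $\rho_\varphi(b)$ in $[x,x+1)$. By \ref{F:fixed} again, one of them, say $p$, is attracting and the other is repelling. This proves the first assertion.

Let $c$ centralize $\rho_\varphi(G)$. For each $g\in G$, it preserves the set $\rho_\varphi(g)(p)+\Z$ of attracting fixed points of $\rho_\varphi(gbg^{-1})$. Thus the continuous function $z\mapsto c(z)-z$ is integer-valued on the $G$-orbit of $p$. This orbit is dense by \ref{F:minimal}, so the function is a constant integer.
\end{proof}

\subsection{A closing lemma: Proof of Theorem \ref{thm:action}}\label{sec:line}
In this subsection $G$ is an arbitrary group.

\begin{lemma}\label{lem:closing}
Let $G\subset\HomeoZ$ act minimally, and suppose that some $b\in G\smallsetminus\{1\}$ has a fixed point. For every compact interval $K$ there is a finite set $F\subset G$ with the following property: if $g\in G$ and $g(0)\in K$, then $fg$ has a fixed point for some $f\in F$.
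\end{lemma}

\begin{proof}
Take a compact interval $J$ with nonempty interior that contains no fixed point of $b$. Since $b$ has fixed points on both sides of $J$, the intervals $b^m(J)$ converge to a point as $m\to\infty$. The orbit of that point is dense, so every nonempty open set contains an image of $J$ under $G$.

By minimality, the images of the interior of $J$ cover $\R$. Choose $u_1,\dots,u_n\in G$ such that the intervals $u_i(J)$ cover $K+[0,1]$. Then choose $v_1,\dots,v_{2n+1}\in G$ such that the intervals $v_j(J)$ are pairwise disjoint and lie in $[0,1]$.

If $g(0)\in K$, then the $2n+1$ intervals $gv_j(J)$ are pairwise disjoint and lie in $g([0,1])\subset K+[0,1]$. The intervals $u_i(J)$ have at most $2n$ endpoints in total, so some $gv_j(J)$ contains none of them. This interval meets some $u_i(J)$, and is therefore contained in it. Now $v_ju_i^{-1}g$ maps the compact interval $v_j(J)$ into itself, so it has a fixed point. Take $F$ to be the set of all products $v_ju_i^{-1}$.
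\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:action}]
Write $x_g=\rho_1(g)(0)$ and $y_g=\rho_2(g)(0)$. An element of $\HomeoZ$ with a fixed point preserves an interval of length $1$ containing $0$, so it moves $0$ by at most $1$.

By minimality there is $a\in G$ with $y_a>1$. Then $\rho_2(a)$ has no fixed point and moves every point to the right. By hypothesis, $\rho_1(a)$ has no fixed point either. After conjugating $\rho_1$ by $x\mapsto -x$ if necessary, we may assume that $\rho_1(a)$ also moves every point to the right. Define
\[
h(x)=\sup\{y_g : g\in G,\ x_g\le x\}.
\]
The set on the right is nonempty because $\rho_1$ is minimal.

\smallskip
\noindent\emph{The supremum is finite.} Fix $x$, and let $F\subset G$ be a finite set given by Lemma \ref{lem:closing} for the action $\rho_1$ and the interval $K=[\rho_1(a)^{-1}(x),x]$. Suppose that $x_g\le x$, and let $m\ge0$ be the largest integer with $x_{a^mg}\le x$. Then $x_{a^mg}\in K$. So for some $f\in F$ the element $fa^mg$ has a fixed point under $\rho_1$, and hence under $\rho_2$. This gives $y_{fa^mg}\le1$, and therefore
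\[
y_g\le y_{a^mg}\le\max_{f\in F}\rho_2(f)^{-1}(1).
\]

\smallskip
\noindent\emph{The map $h$ is a conjugacy.} It is nondecreasing by definition. It is equivariant because, for $\gamma\in G$,
\[
h(\rho_1(\gamma)(x))=\sup\{y_{\gamma g} : x_{\gamma g}\le\rho_1(\gamma)(x)\}
=\sup\{\rho_2(\gamma)(y_g) : x_g\le x\}=\rho_2(\gamma)(h(x)).
\]
The image of $h$ is thus $\rho_2$-invariant, hence dense. So $h$ has no jumps, and it is continuous and onto. The set of points at which $h$ is not locally constant is then nonempty, closed and $\rho_1$-invariant, so it is all of $\R$. Hence $h$ is strictly increasing, and is a homeomorphism.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm:flow}}\label{sec:end}
Let $\varphi$ and $\psi$ be skew, with $\cP(\varphi)\subset\cP(\psi)$. By \ref{F:fixed}, $\rho_\psi(g)$ has a fixed point whenever $\rho_\varphi(g)$ has one. Let $G$ be the set of $g\in\Gamma$ for which both $\rho_\varphi(g)$ and $\rho_\psi(g)$ are increasing. It is a normal subgroup of index at most $4$.

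By \ref{F:minimal} and Lemma \ref{lem:central}, Theorem \ref{thm:action} applies to the restrictions of $\rho_\varphi$ and $\rho_\psi$ to $G$. The resulting conjugacy $h$ also conjugates their centralizers, so $h\tau h^{-1}=\tau^{\pm1}$ by Lemma \ref{lem:central}. We may therefore change coordinates on $\orb_\varphi=S$ by $\widehat h$, after which
\[
\rho_\varphi(g)=\rho_\psi(g)\qquad\text{for all } g\in G.
\]

\subsubsection*{Orientable case}
If $G=\Gamma$, then the identity of $S$ is the required isomorphism.

\subsubsection*{General case}
Suppose that $G\ne\Gamma$, and let $g\in\Gamma\smallsetminus G$. Since $G$ is normal, conjugation by $\rho_\varphi(g)$ and conjugation by $\rho_\psi(g)$ induce the same automorphism of $\rho_\varphi(G)=\rho_\psi(G)$. By Lemma \ref{lem:central},
\[
\rho_\psi(g)=\tau^k\rho_\varphi(g)
\]
for some integer $k$, which depends only on the coset $gG$. In particular, the two maps have the same orientation, so both are decreasing. It follows that $G$ has index $2$, and a single $k$ works for all $g\notin G$. By \eqref{eq:eta},
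\[
\eta^k\,\widehat{\rho_\varphi(g)}\,\eta^{-k}=\widehat{\rho_\psi(g)}\qquad\text{for all } g\in\Gamma.
\]
Thus $\eta^k$ is an isomorphism $\orb_\varphi\to\orb_\psi$, and Theorem \ref{thm:flow} is proved. \qed

\begin{rem}\label{rem:direction}
An orbit equivalence either preserves the direction of every orbit or reverses the direction of every orbit, according to whether it takes stable leaves to stable or to unstable leaves. If one of our two skew flows is transversely orientable, then the argument above forces $G=\Gamma$. The other flow is then transversely orientable too, and the equivalence preserves direction. If $G\neq\Gamma$, it preserves direction exactly when $k$ is even. For a suspension, all oriented periodic orbits have the same sign in $\Gamma/N\cong\Z$, so the equivalence preserves direction whenever the oriented periodic classes of the two flows agree.
\end{rem}

\end{document}
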